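\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fD}{\mathfrak D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CB}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ad}{\mathrm{ad}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prpt}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
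\numberwithin{equation}{section}

\title[Quantization of TKK algebras]{Quantization of TKK algebras and toroidal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B37, 17B56}
\keywords{TKK algebra, extended affine Lie algebra, quantum toroidal algebra, formal deformation}

\begin{document}

\begin{abstract}
We study the quantization problem for extended affine Lie algebras of higher nullity. Let $\ft$ be the universal central extension of a multiloop Lie torus of nullity $n$, such as a toroidal Lie algebra or the TKK algebra of a semi-lattice.
Firstly, for $n\ge2$ we compute the cohomology groups which contain the nonlinear leading terms of deformations of $\U(\ft)$. Apart from twists by derivations there is one family of classes, and it occurs only for $n=2$.
Secondly, for $n\ge3$ and absolute type different from $A$, we prove that every formal deformation of $\U(\ft)$ embeds in the undeformed enveloping algebra of the full toroidal Lie algebra. In type $A_l$, $l\ge2$, this holds for deformations carrying an outer involution.
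Finally, we deduce that no such deformation of an $n$-toroidal Lie algebra extends the quantum affine algebra when $n\ge3$.
\end{abstract}
\maketitle

\section{Introduction}
Every extended affine Lie algebra has a nullity, which is $0$ for the finite-dimensional simple Lie algebras and $1$ for the affine Kac-Moody algebras (see \cite{AABGP,N}). It is obtained from a centreless Lie torus by forming a central extension and adjoining derivations. The basic examples of nullity $n$ come from the $n$-toroidal Lie algebras. A second family comes from semi-lattices $S\subset\mathbb R^n$. Such an $S$ determines a Jordan algebra $\mathcal J(S)$, and the TKK algebra $\wh{\mathcal G}(\mathcal J(S))$ is the universal central extension of its Tits-Kantor-Koecher Lie algebra.

Affine algebras act by vertex operators, and they have quantum groups. Both features persist in nullity $2$. The baby TKK algebra, attached to the smallest semi-lattice in $\mathbb R^2$, was represented by vertex operators in \cite{T}. These operators were $q$-deformed in \cite{GJ}, and the restricted modules were identified with twisted modules for a toroidal vertex algebra in \cite{CDW}. Quantum toroidal algebras were introduced in \cite{GKV}, and quantum analogues of all extended affine Lie algebras of nullity $2$ were given in \cite{CJKT}. In higher nullity there are still vertex operator constructions (see \cite{BL}), so one would like to have quantum groups as well. Candidates were proposed in \cite{GJXZ}. Our aim is to show that, for flat deformations, the quantum theory stops at nullity $2$.

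Let $\fL$ be a centreless Lie torus of nullity $n$ which is finitely generated over its centroid $A$. It is a twisted form of $\g\ot A$ for a simple Lie algebra $\g$. Let $\ft=\fL\op Z$ be its universal central extension, and put $T=\Der A$. The first order deformations of $\U(\ft)$ are classified by $H^2(\ft,\U(\ft))$, and the module $\U(\ft)$ is filtered with quotients $S^jZ\ot S^k\fL$. The terms with $k=1$ account for deformations of the Lie bracket. Our first main result, Theorem \ref{thm:inf}, computes the cohomology of all the other terms for $n\ge2$ and every $\g$. It vanishes unless $k=2$. For $k=2$ it consists of the twists by pairs of derivations and, exactly when $n=2$, of the bivector fields on $\mathrm{Spec}\,A$.

Our second main result, Theorem \ref{thm:embed}, treats all orders. Let $\ff=\ft\rtimes T$ be the full toroidal Lie algebra. If $n\ge3$ and $\g$ is not of type $A$, then every formal deformation $\U_\hbar$ of $\U(\ft)$ has an embedding
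\[
\U_\hbar\longrightarrow\U(\ff)[[\hbar]]
\]
which reduces to the inclusion and is unique up to conjugation. No grading, presentation or coproduct is assumed on $\U_\hbar$. This covers the TKK algebras of all semi-lattices in $\mathbb R^n$ for $n\ge4$, and all but one for $n=3$. In type $A$ one can deform $A$ to a quantum torus. We exclude this by asking that an outer involution lift to $\U_\hbar$, and then the theorem holds for $\g=\mathfrak{sl}_{l+1}$, $l\ge2$. As a consequence, Theorem \ref{thm:nogo} shows that for $n\ge3$ none of these deformations of an $n$-toroidal Lie algebra extends the Drinfeld-Jimbo algebra of an affine subalgebra.

The reason for the bound on $n$ is geometric. The cohomology of $\fL^{\ot k}$ is a module over $A^{\ot k}$. Off the diagonals it can be computed from evaluation modules. The diagonals have codimension $n$, so they contribute to $H^2$ only if $n\le2$. A similar codimension two phenomenon produces the symplectic reflection algebras of \cite{EG}. Extensions between evaluation modules were studied in \cite{NS,BDMN}, and deformations of current algebras as Lie algebras in \cite{LR}. The closest result we know on their enveloping algebras is the uniqueness theorem of \cite{Co}, which concerns $\mathfrak{gl}_K$ with two variables and is uniform in $K$. Our method does not go beyond first order for $\g=\mathfrak{sl}_2$, or in type $A$ without the involution. We do not treat completed enveloping algebras, or Lie tori which are not finitely generated over their centroid.

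The paper is organized as follows. Section 2 fixes the Lie algebras under study. Section 3 computes the low degree cohomology of evaluation modules. In Section 4 we let the points vary and prove the first main result. In Section 5 we prove the embedding theorem and apply it to quantum toroidal algebras.

Unless another ring is indicated, tensor, symmetric and exterior powers are taken over $\C$. The symbol $W$ always denotes a vector space of arbitrary dimension on which all Lie algebras and involutions act trivially.

\section{Lie tori and TKK algebras}
In this section, we recall the multiloop description of Lie tori and fix some notation.

Let $\g$ be a finite-dimensional simple Lie algebra with Killing form $(\,,)$. Let $\sigma_1,\dots,\sigma_n$ be commuting automorphisms of $\g$ of finite orders $m_1,\dots,m_n$. The group $\Gamma=\prod_i\Z/m_i\Z$ acts on $\g$ through the $\sigma_i$. It acts on $\wt A=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ by multiplying $t_i$ by $m_i$-th roots of unity. We assume that $\g^\Gamma$ is simple, and set
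\[
A=\wt A^{\,\Gamma}=\C[t_1^{\pm m_1},\dots,t_n^{\pm m_n}],\qquad \fL=(\g\ot\wt A)^\Gamma .
\]
Every centreless Lie torus of nullity $n$ which is finitely generated over its centroid has this form \cite{ABFP}. The extension $A\subset\wt A$ is finite \'etale, and $\fL\ot_A\wt A\cong\g\ot\wt A$. In particular $\fL$ is a finitely generated projective $A$-module, and $[I\fL,J\fL]=IJ\fL$ for ideals $I,J$ of $A$.

The universal central extension of $\fL$ is $\ft=\fL\op Z$, where $Z=\Omega_A/dA$ and the bracket is induced by
\[
[x\ot a,y\ot b]=[x,y]\ot ab+(x,y)\,\overline{b\,da}
\]
(see \cite{N,S}). Thus $H^1(\ft,W)=H^2(\ft,W)=0$.

When $\Gamma$ is trivial, $\ft$ is the $n$-toroidal Lie algebra. Next let $S$ be a semi-lattice in a lattice $\Lambda$ of rank $n\ge2$, and suppose that $S$ is the union of $m+1$ cosets of $2\Lambda$. Then $m\ge n$, and $\mathcal J(S)$ is the Jordan algebra of a nondegenerate quadratic form of rank $m$ over $\C[2\Lambda]$. Hence $\wh{\mathcal G}(\mathcal J(S))$ is an algebra $\ft$ as above, with $\g=\mathfrak{so}_{m+3}$. This is of type $A$ only for $m=3$. The baby TKK algebra is the case $m=n=2$.

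Each $\xi\in T=\Der A$ extends uniquely to $\wt A$, and so acts on $\fL$ and $\ft$. Set
\[
\ff=\ft\rtimes T\qquad\text{and}\qquad \fD=\ff/Z=\fL\rtimes T .
\]
Then $\fD$ is a finitely generated projective $A$-module, on which $\ft$ acts $A$-linearly by
\begin{equation}\label{eq:D}
u\cdot(v,\xi)=([u,v]-\xi(u),0)\qquad(u,v\in\fL,\ \xi\in T).
\end{equation}

Let $\omega$ be an automorphism of $\g$ which commutes with $\Gamma$ and satisfies $\omega^2=1$. It acts on $\fL$, $\ft$ and $\ff$, and it is trivial on $Z$ and $T$. In statements that do not mention $\omega$ we take $\omega=1$.

\begin{definition}
We call $\omega$ {\em admissible} if either $\g$ is not of type $A$ and $\omega=1$, or $\g=\mathfrak{sl}_{l+1}$ with $l\ge2$ and $\omega$ is outer.
\end{definition}

Outside type $A$, the space $\Hom_\g(\g\ot\g,\g)$ is spanned by the bracket. For $\mathfrak{sl}_{l+1}$, $l\ge2$, it also contains the traceless anticommutator, whose sign is changed by an outer automorphism. So if $\omega$ is admissible, then $\g$ has rank at least $2$ and
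\begin{equation}\label{eq:adm}
\Hom_\g(\g\ot\g,\g)^\omega=\C\,[\,\cdot\,,\cdot\,].
\end{equation}

Choose $\omega$-stable Cartan and Borel subalgebras of $\g^\Gamma$, and let $h$ be the sum of the positive coroots. Then $\ad h$ is diagonalizable with integer eigenvalues. We write $N_\alpha$ for the $\alpha$-eigenspace of $h$ in a module $N$, and $\theta>0$ for the largest eigenvalue of $h$ on $\g$. For $\alpha\ne0$ we have $\ft_\alpha=\fL_\alpha$, and for $a\in A$
\begin{equation}\label{eq:ah}
[ah,u]=\alpha\,au\quad(u\in\ft_\alpha),\qquad [ah,\ft_0]\subset Z .
\end{equation}

\begin{lem}\label{lem:gen}
The Lie algebra $\ft$ is generated by finitely many eigenvectors of $\omega$, each of which lies in some $\ft_\alpha$ with $\alpha\neq0$.
\end{lem}
\begin{proof}
The subalgebra of $\fL$ generated by the $\fL_\alpha$, $\alpha\ne0$, is an ideal and an $A$-submodule. Its image in every fibre of $\fL$ is nonzero, and the fibres are simple. So it equals $\fL$. Take finitely many $A$-module generators of these $\fL_\alpha$, together with the elements $ah$ for $a$ in a finite generating set of $A$. By \eqref{eq:ah} they generate $\fL$. Each of the elements $ah$ is a Lie polynomial in finitely many vectors of nonzero eigenvalue, and we may split all vectors into $\omega$-eigenvectors. A subalgebra of $\ft$ which maps onto $\fL$ contains $[\ft,\ft]=\ft$.
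\end{proof}

\section{Cohomology of evaluation modules}
In this section, we compute cohomology in degrees at most $2$ for tensor products of fibres of $\fL$ and $\fD$.

Let $K\supset\C$ be an algebraically closed field. A {\em point} is an algebra homomorphism $x:A\to K$. For an $A$-module $N$ put $N(x)=N\ot_{A,x}K$. Then $\fL(x)\cong\g\ot K$ and $\fD(x)$ are $\ft$-modules. Their cohomology is unchanged if we replace $\ft$ by the $K$-Lie algebra $\ft\ot K$. Throughout this section we therefore extend scalars to $K$ and keep the same letters. We write $\fm_x$ for the maximal ideal of $x$.

A tangent vector $\xi\in T(x)$ defines an $\omega$-invariant $1$-cocycle
\[
\delta_\xi:\ft\to\fL(x),\qquad u\mapsto\xi(u)(x).
\]
For $a\in\fm_x$ and $u\in\fL$ we have $\delta_\xi(au)=\xi(a)u(x)$.

\begin{lem}\label{lem:points}
Let $x_1,\dots,x_k$ be distinct points, $k\ge1$, and let $M=\bigotimes_i\fL(x_i)$. Then $H^q(\ft,M)=0$ for $q<\min(k,3)$. The map
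\[
T(x_1)\ot\cdots\ot T(x_k)\to H^k(\ft,M),\qquad \xi_1\ot\cdots\ot\xi_k\mapsto\delta_{\xi_1}\cup\cdots\cup\delta_{\xi_k}
\]
is injective, and it is bijective for $k\le2$.
\end{lem}
\begin{proof}
Put $I=\prod_i\fm_{x_i}$, and let $\fk$ be the preimage of $I\fL$ in $\ft$. Then $\fs=\ft/\fk=\bigoplus_i\fL(x_i)$ is semisimple, and $M$ is an irreducible $\fs$-module. The module $H_1(\fk)$ is an extension of
\[
I\fL/I^2\fL=\bigoplus_i\fL(x_i)\ot T(x_i)^*
\]
by a trivial module. By Whitehead's lemmas, $H^1(\fs,M)$, $H^2(\fs,M)$ and $\Ext^1_\fs(H_1(\fk),M)$ vanish. The Hochschild-Serre spectral sequence now shows that the restriction map
\begin{equation}\label{eq:res}
H^q(\ft,M)\to\Hom_\fs(H_q(\fk),M)
\end{equation}
is injective for $q\le2$. The eigenvalues of $h$ on $H_q(\fk)$ are at most $q\theta$, whereas $M_{k\theta}\ne0$. So the right side of \eqref{eq:res} vanishes for $q<k$.

Take $u_1,\dots,u_k\in I\fL_\theta$ with $u_i\in\fm_{x_j}^2\fL$ for $j\ne i$. These elements commute in $\ft$, so $u_1\wedge\cdots\wedge u_k$ is a cycle of $\fk$. The cup product takes the value $\bigotimes_i\delta_{\xi_i}(u_i)$ on it. The image of $u_i$ in $\fL(x_i)_\theta\ot T(x_i)^*$ is arbitrary, and injectivity follows. For $k=1$, surjectivity follows from \eqref{eq:res} and the description of $H_1(\fk)$.

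Let $k=2$ and $\phi\in\Hom_\fs(H_2(\fk),M)$. The cup products define an $\fs$-map
\[
\pi:H_2(\fk)\to M\ot T(x_1)^*\ot T(x_2)^* .
\]
The space $H_2(\fk)_{2\theta}$ is spanned by the classes $u\wedge v$ with $u,v\in I\fL_\theta$. Since $\phi$ commutes with $ah$, we get from \eqref{eq:ah} that
\[
\phi(au\wedge v+u\wedge av)=(a(x_1)+a(x_2))\,\phi(u\wedge v)\qquad(a\in A).
\]
The elements $a\ot1+1\ot a-a(x_1)-a(x_2)$ generate the ideal of the two reduced points $(x_1,x_2)$ and $(x_2,x_1)$ in $A\ot A$. Hence the alternating map $\phi(u\wedge v)$ factors through $\pi(u\wedge v)$. In other words, $\phi$ kills $(\ker\pi)_{2\theta}$. So $\phi(\ker\pi)$ is a proper submodule of $M$, and it is zero. By Schur's lemma, $\phi$ is a linear combination of cup products.
\end{proof}

The case $k=1$, $q=2$ needs a separate argument.

\begin{prpt}\label{prop:onepoint}
If $\omega$ is admissible, then $H^2(\ft,\fL(x))^\omega=0$ for every point $x$.
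\end{prpt}
\begin{proof}
Put $M=\fL(x)$ and $\fm=\fm_x$. An invariant class gives an abelian extension $0\to M\to\CE\to\ft\to0$ on which $\omega$ acts as an involution. We first pass to a finite-dimensional quotient of $\CE$, and then construct a splitting.

\textbf{Step 1.} Let $C$ and $\CE(j)$ be the preimages of $Z$ and $\fm^j\fL$ in $\CE$. We have $[\CE(1),M]=0$ and $[\CE,C]\subset M$. By the Jacobi identity, $C$ commutes with $[\CE(1),\CE(1)]$, and $[C,C]\subset M^{\CE}=0$. So $C$ is central in $\CE(2)$. The bracket of $\CE$ therefore induces an $\CE$-linear map
\[
B:\fm^2\fL\ot\fm^2\fL\to\CE .
\]
For $u,v,w\in\fm^2\fL$ and $a,b,c\in A$, the Jacobi identity gives
\[
B(ab[u,v]\ot cw)+B(bc[v,w]\ot au)+B(ca[w,u]\ot bv)=0 .
\]
This is linear in $a\ot b\ot c$. Evaluate it on
\[
(f\ot1\ot1-1\ot1\ot f)(1\ot g\ot1-1\ot1\ot g),\qquad f,g\in A .
\]
The last two terms vanish. Hence, if $I_\Delta\subset A\ot A$ is the ideal of the diagonal, the restriction of $B$ to $\fm^4\fL\ot\fm^2\fL$ factors through
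\[
Q=(\fm^4\fL\ot\fm^2\fL)/I_\Delta^2(\fm^4\fL\ot\fm^2\fL).
\]

Choose algebra generators $a_1,\dots,a_s\in\fm$ of $A$. Let $K[X_1,\dots,X_s]$ act on $Q_\theta$ by $X_i=\ad(a_ih)$, and let $\mathfrak a=(X_1,\dots,X_s)$. The space $Q_\theta$ is the sum of the components coming from $\fL_\alpha\ot\fL_\beta$ with $\alpha+\beta=\theta$. On such a component $X_i$ is multiplication by $\alpha a_i\ot1+\beta\ot a_i$, which is congruent to $\theta a_i\ot1$ modulo $I_\Delta$. This has two consequences. First, $Q_\theta$ is finitely generated over $K[X_1,\dots,X_s]$. Second, for any given $j$, the image of $(\fm^N\fL\ot\fm^N\fL)_\theta$ lies in $\mathfrak a^jQ_\theta$ when $N$ is large.

The submodule $B(Q_\theta)\cap M$ of $B(Q_\theta)$ is killed by $\mathfrak a$. By the Artin-Rees lemma, $B(\mathfrak a^jQ_\theta)\cap M=0$ for large $j$. So for large $N$ the $\omega$-stable ideal $J=B(\fm^N\fL\ot\fm^N\fL)$ of $\CE$ satisfies $J\cap M_\theta=0$. As $M$ is irreducible, $J\cap M=0$.

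\textbf{Step 2.} Set $\bar\CE=\CE/J$ and $\bar\ft=\bar\CE/M$. Let $\wh A\cong K[[y_1,\dots,y_n]]$ be the completion of $A$ at $\fm$. A point of $\wt A$ over $x$ gives an $\omega$-equivariant isomorphism $\fL\ot_A\wh A\cong\g\ot\wh A$. Thus $\bar\ft$ is a perfect central extension of $\g\ot A/\fm^{2N}$. In particular it is finite-dimensional, and $\g\ot1$ lifts uniquely to it. The further lifts to $\bar\CE$ form a nonempty affine space, so one of them commutes with $\omega$. With respect to this copy of $\g$,
\[
\bar\CE=(\g\ot\CB)\op D .
\]
Here $D$ is a trivial module which maps isomorphically onto the kernel of $\bar\ft\to\g\ot A/\fm^{2N}$, and $\CB$ is an extension of $A/\fm^{2N}$ by $K$. The involution $\omega$ is trivial on both pieces of $\CB$, hence on $\CB$.

We now argue as for root graded Lie algebras \cite{BM,BZ}. By \eqref{eq:adm}, the bracket has the form
\[
[e\ot a,e'\ot b]=[e,e']\ot ab+(e,e')\langle a,b\rangle,\qquad [d,e\ot a]=e\ot d(a)
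\]
for $e,e'\in\g$ and $d\in D$. The product on $\CB$ is commutative and unital. The elements $\langle a,b\rangle$ span $D$, because $\bar\ft$ is perfect. The Jacobi identity says that the cyclic sum of
\[
[[e,e'],e'']\ot(ab)c+(e,e')\,e''\ot\langle a,b\rangle(c)
\]
vanishes. Take $e=e'$ and $e''\neq0$ in a Cartan subalgebra, with $(e,e)\ne0=(e,e'')$. This gives $\langle a,b\rangle(c)=0$, so $D$ is central. Then take $e'=e''$ with $[[e,e'],e']\ne0$. This gives $(ab)c=(ac)b$, so $\CB$ is associative.

The kernel of $\CB\to A/\fm^{2N}$ has square zero. By lifting the $y_i$ we lift $\wh A\to A/\fm^{2N}$ to a homomorphism $\wh A\to\CB$. We obtain a Lie homomorphism $\fL\to\g\ot\CB=\bar\CE/D$, and by universality a homomorphism $\ft\to\bar\CE$. Its composite with $\bar\CE\to\bar\ft$ agrees with the canonical map modulo the centre. Since $\ft$ is perfect, the two maps are equal. As $\CE=\bar\CE\times_{\bar\ft}\ft$, the extension splits.
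\end{proof}

The classes in Lemma \ref{lem:points} disappear when $\fL$ is enlarged to $\fD$.

\begin{prpt}\label{prop:Dpoints}
Let $\omega$ be admissible, and let $x_1,\dots,x_k$ be distinct points, $k\ge1$. Then $H^q(\ft,\bigotimes_i\fD(x_i))^\omega=0$ for $q\le2$.
\end{prpt}
\begin{proof}
Filter $\bigotimes_i\fD(x_i)$ by the number $p$ of factors lying in the submodules $\fL(x_i)$. Take $\omega$-invariants in the resulting spectral sequence. Its first page, in filtration degree $p$ and total degree $q$, is
\[
E_1(p,q)=\bigoplus_{Y\subset\{1,\dots,k\},\ |Y|=p}H^q\Big(\ft,\bigotimes_{i\in Y}\fL(x_i)\Big)^\omega\ot\bigotimes_{i\notin Y}T(x_i).
\]
For $q\le2$ this vanishes unless $p=q$. Indeed, we use $H^1(\ft,K)=H^2(\ft,K)=0$ for $p=0$, and Lemma \ref{lem:points} and Proposition \ref{prop:onepoint} for $p\ge1$.

Let $\epsilon_1,\dots,\epsilon_k$ be the standard basis of $K^k$. The cup products define maps
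\[
\Lambda^p(K^k)\ot\bigotimes_{i=1}^kT(x_i)\to E_1(p,p),
\]
which are bijective for $p\le2$ and injective for $p=3$. By \eqref{eq:D}, the differential $d_1$ corresponds to exterior multiplication by $-(\epsilon_1+\cdots+\epsilon_k)$. This complex is exact, so the second page vanishes in total degrees at most $2$.
\end{proof}

\section{First order deformations of $\U(\ft)$}
In this section, we pass from evaluation modules to tensor powers of $\fL$ and $\fD$.

Fix $k\ge1$ and put $R=A^{\ot k}$. Let $\Delta\subset\mathrm{Spec}\,R$ be the locus where two of the $k$ coordinates agree. It is empty for $k=1$ and has codimension $n$ otherwise. Let $P$ be $\fL^{\ot k}$ or $\fD^{\ot k}$. This is a finitely generated projective $R$-module with an $R$-linear action of $\ft$, and so is $P^\vee=\Hom_R(P,R)$.

The Chevalley-Eilenberg complex $C_\bullet=\Lambda^\bullet\ft\ot P^\vee$ consists of projective $R$-modules. Write $H_q$ for its homology. Since $\Hom_R(C_\bullet,R\ot W)$ is the cochain complex of $\ft$ with values in $P\ot W$, there is a spectral sequence
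\begin{equation}\label{eq:ss}
\Ext^p_R(H_q,R\ot W)\Longrightarrow H^{p+q}(\ft,P\ot W).
\end{equation}
The $R$-modules $H_0$ and $H_1$ are finitely generated, because $\ft$ is a finitely generated Lie algebra. Since $R$ is regular, we have $\Ext^p_R(H,R\ot W)=0$ for any finitely generated module $H$ whose support has codimension greater than $p$.

For a prime $\fp$ of $R$, let $K$ be an algebraic closure of its residue field. The map $R\to K$ is a $k$-tuple of points $x_1,\dots,x_k$, which are distinct if and only if $\fp\notin\Delta$. Put $P(\fp)=P\ot_RK$. This is one of the modules studied in Section 3.

\begin{lem}\label{lem:nak}
Let $q\le2$, and suppose that $H^j(\ft,P(\fp))=0$ for $j<q$. Then $(H_j)_\fp=0$ for $j<q$, and the dual of $H_q\ot_RK$ is $H^q(\ft,P(\fp))$. The same statement holds for the $\omega$-invariant parts.
\end{lem}
\begin{proof}
The dual of $H_j(C_\bullet\ot_RK)$ is $H^j(\ft,P(\fp))$. If the homology of $C_\bullet$ vanishes at $\fp$ in degrees below $j$, then $H_j(C_\bullet\ot_RK)=H_j\ot_RK$. Now use induction and apply Nakayama's lemma to $H_0$ and $H_1$. For the last assertion, replace $C_\bullet$ by its direct summand $C_\bullet^\omega$.
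\end{proof}

\begin{prpt}\label{prop:D}
Let $\omega$ be admissible and $k\geq1$. If $n\ge3$ or $k=1$, then
\[
H^q(\ft,\fD^{\ot k}\ot W)^\omega=0\qquad\text{for }q\le2 .
\]
\end{prpt}
\begin{proof}
By Proposition \ref{prop:Dpoints} and Lemma \ref{lem:nak}, the modules $H_0^\omega$ and $H_1^\omega$ are supported on $\Delta$, and $H_2^\omega$ is a torsion module. Now $\Delta$ is empty or has codimension at least $3$. So the invariant part of every term of \eqref{eq:ss} with $p+q\le2$ vanishes.
\end{proof}

We can now state the first main result.

\begin{thm}\label{thm:inf}
Let $n\ge2$ and let $\g$ be of any type.
\begin{enumerate}
\item If $k=0$ or $k\ge3$, then $H^2(\ft,S^k\fL\ot W)=0$.
\item There is an isomorphism
\[
H^2(\ft,S^2\fL\ot W)\cong
\begin{cases}
(\Lambda^2_\C T\op\Lambda^2_AT)\ot W,& n=2,\\
\Lambda^2_\C T\ot W,& n\ge3,
\end{cases}
\]
under which $\xi\wedge\eta\in\Lambda^2_\C T$ corresponds to the cocycle $(u,v)\mapsto\xi(u)\eta(v)-\eta(u)\xi(v)$.
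\item If $\omega$ is admissible, then $H^2(\ft,\fL\ot W)^\omega=0$.
\end{enumerate}
\end{thm}
\begin{proof}
The case $k=0$ was noted in Section 2. Part (3) follows from Proposition \ref{prop:D} with $k=1$, the sequence $0\to\fL\to\fD\to T\to0$, and $H^1(\ft,T\ot W)=0$.

Let $k\ge2$ and $P=\fL^{\ot k}$. By Lemmas \ref{lem:points} and \ref{lem:nak}, the modules $H_0$ and $H_1$ are supported on $\Delta$. Hence $\Ext^p_R(H_1,R\ot W)=0$ for $p\le1$, and \eqref{eq:ss} gives an exact sequence
\begin{equation}\label{eq:three}
0\to\Ext^2_R(H_0,R\ot W)\to H^2(\ft,P\ot W)\to\Hom_R(H_2,R\ot W).
\end{equation}

Suppose that $k\ge3$. Then $H_2$ is a torsion module by the same two lemmas. If one of the points $x_i$ differs from all the others, then $\bigotimes_j\fL(x_j)$ has no invariants. So on the support of $H_0$ every coordinate agrees with another one. This locus has codimension at least $2n\ge4$. Both ends of \eqref{eq:three} therefore vanish. Since $S^k\fL$ is a direct summand of $P$, part (1) follows.

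Suppose that $k=2$. The cocycles $\xi\cup\eta$ with $\xi,\eta\in T$ define a map $H_2\to\Omega_A\ot\Omega_A$. By Lemmas \ref{lem:points} and \ref{lem:nak}, it becomes bijective after tensoring with the residue field of any prime outside $\Delta$. So its kernel is torsion, and its cokernel is supported in codimension at least $2$. It follows that the last term of \eqref{eq:three} is $T\ot T\ot W$, and that the cup products split the sequence.

The Killing form identifies $H_0$ with the coinvariants of $\fL\ot\fL$. In these coinvariants, for $a\in A$,
\[
a[u,v]\ot w=u\ot[av,w]=[u,v]\ot aw .
\]
So $H_0$ is the module of coinvariants of $\fL\ot_A\fL$. The Killing form maps it isomorphically onto $A$, as one checks after tensoring with $\wt A$. The Koszul complex of the diagonal shows that $\Ext^2_R(A,R)$ is zero for $n\ge3$, and is the determinant $\Lambda^2_AT$ of the normal bundle for $n=2$.

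Finally, take invariants under the exchange of the two factors. The exchange acts by $-1$ on the normal bundle, hence trivially on its determinant. It sends $\xi\cup\eta$ to $-\eta\cup\xi$. This proves (2).
\end{proof}

The classes in $\Lambda^2_\C T$ are the first order twists of the product of $\U(\ft)$ by derivations. The extra summand for $n=2$ is a quadratic term attached to a bivector field. A term of this shape appears in the deformed double current algebras of \cite{GY}.

\section{Formal deformations and quantum toroidal algebras}
In this section, we prove that for $n\ge3$ the deformations of $\U(\ft)$ become trivial inside $\U(\ff)$. We then show that they cannot extend a quantum affine algebra. Throughout, $\omega$ is admissible.

We have to apply Proposition \ref{prop:D} to all symmetric powers at once. Since $\ft$ is not assumed to be finitely presented, this needs a finiteness statement. Let $F$ be the free Lie algebra on generators as in Lemma \ref{lem:gen}, with its action of $\omega$. Let $\fr$ be the kernel of $F\to\ft$, and put $\bar\fr=\fr/[\fr,\fr]$. For every $\ft$-module $N$ there is an exact sequence
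\begin{equation}\label{eq:hopf}
\Der(F,N)\to\Hom_\ft(\bar\fr,N)\to H^2(\ft,N)\to0 .
\end{equation}

\begin{lem}\label{lem:finite}
There is a finite set $\Sigma\subset\fr$ with the following property. For every $k\ge0$, an element of $\Hom_\ft(\bar\fr,\fL^{\ot k})^\omega$ which vanishes on $\Sigma$ is zero.
\end{lem}
\begin{proof}
Let $K$ be an algebraic closure of the fraction field of $A^{\ot k}$, and let $x_1,\dots,x_k$ be the corresponding points. We may replace $\fL^{\ot k}$ by the larger module $M=\bigotimes_i\fL(x_i)$. For $k\le2$, the space $\Hom_\ft(\bar\fr,M)^\omega$ is finite-dimensional over $K$ by \eqref{eq:hopf}, Lemma \ref{lem:points} and Proposition \ref{prop:onepoint}. So finitely many elements of $\fr$ suffice for these $k$. It remains to find one finite set which works for all $k\ge3$.

Fix a nonconstant $a\in A$. For $j=0,1,2$ choose $h_j\in F$ mapping to $a^jh$, and put
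\[
D_j=\ad h_j,\qquad \Theta=D_1^2-D_0D_2 .
\]
By \eqref{eq:ah}, $\Theta$ annihilates $\ft$. Hence $\fr$ contains the finitely many elements
\begin{equation}\label{eq:sigma}
[h_i,[h_j,h_{j'}]],\qquad D_0u-\alpha u,\qquad \Theta u,\qquad \Theta[D_1^eu,v]\quad(0\le e\le3),
\end{equation}
where $u,v$ run over the generators and $\alpha\neq0$ is the eigenvalue of $u$.

Let $k\ge3$, and let $\phi\in\Hom_\ft(\bar\fr,M)$ vanish on \eqref{eq:sigma}. Since $H^2(\ft,M)=0$, it extends to a derivation $F\to M$. Together with the evaluation map $F\to\fs=\bigoplus_i\fL(x_i)$, this gives a Lie homomorphism
\[
\psi:F\to\CE=\fs\ltimes M
\]
which kills \eqref{eq:sigma} and restricts to $\phi$ on $\fr$.

The elements $\psi(h_j)$ generate a nilpotent subalgebra of $\CE$. Put $a_i=a(x_i)$. These elements of $K$ are algebraically independent over $\C$. So the generalized weight spaces of this subalgebra form a grading $\CE=\bigoplus_{\mu\in\Z^k}\CE_\mu$, in which $D_j$ has the single eigenvalue $\sum_i\mu_ia_i^j$ on $\CE_\mu$. The only eigenvalue of $\Theta$ on $\CE_\mu$ is then
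\[
-\sum_{i<j}\mu_i\mu_j(a_i-a_j)^2 .
\]
Hence $\Theta$ is invertible on $\CE_\mu$ whenever $\mu$ has two nonzero entries. For a generator $u$ of eigenvalue $\alpha$, it follows that
\[
\psi(u)=u^{(1)}+\cdots+u^{(k)}\qquad\text{with } u^{(i)}\in\CE_{\alpha\epsilon_i}.
\]

Let $v$ be a generator of eigenvalue $\beta$, and let $i\ne j$. Since $D_1$ is diagonalizable on $M$ and on $\fs$, we have $(D_1-\alpha a_i)^2u^{(i)}=0$, and similarly for $j$. So there is a polynomial $p$ of degree at most $3$ such that $p(D_1)$ fixes $u^{(i)}$ and kills $u^{(j)}$. The element $[p(D_1)\psi(u),\psi(v)]$ is killed by $\Theta$, and its component of degree $\alpha\epsilon_i+\beta\epsilon_j$ is $[u^{(i)},v^{(j)}]$. Therefore $[u^{(i)},v^{(j)}]=0$.

Let $\fs_i$ be the $K$-subalgebra generated by all the $u^{(i)}$. The $\fs_i$ commute with each other, and $\fs_i$ maps onto $\fL(x_i)$. For $j\ne i$, the space $\fs_i\cap M$ consists of $\fL(x_j)$-invariants, so it is zero. Thus $\sum_i\fs_i$ is a subalgebra complementary to $M$. It contains $\psi(F)$, and so $\phi=0$.
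\end{proof}

The next result is an analogue of Whitehead's lemmas.

\begin{prpt}\label{prop:whitehead}
If $n\ge3$, then $H^1(\ft,\U(\ff))^\omega=H^2(\ft,\U(\ff))^\omega=0$.
\end{prpt}
\begin{proof}
Symmetrization identifies $\U(\ff)$ with $\bigoplus_kS^k\ff$, compatibly with $\ft$ and $\omega$. Each $S^k\ff$ has a finite filtration with quotients $S^jZ\ot S^{k-j}\fD$. The invariant parts of $H^1$ and $H^2$ of these quotients vanish, by Proposition \ref{prop:D} for $j<k$ and by universality for $j=k$. So the assertion holds for each $S^k\ff$.

Since $\ft$ is finitely generated, $H^1$ commutes with direct sums. An invariant class in $H^2$ is represented by an $\omega$-equivariant map $\phi:\bar\fr\to\bigoplus_kS^k\ff$. Almost all components $\phi_k$ vanish on the finite set $\Sigma$. The module $S^k\ff$ has a finite filtration whose quotients embed in modules $\fL^{\ot j}\ot W$. Applying Lemma \ref{lem:finite} along this filtration, we see that $\phi_k=0$ whenever $\phi_k(\Sigma)=0$. So $\phi$ takes values in a finite sum of symmetric powers, and its class is zero.
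\end{proof}

\begin{definition}
A {\em formal deformation} of $\U(\ft)$ is a topologically free associative $\C[[\hbar]]$-algebra $\U_\hbar$ together with an isomorphism $\U_\hbar/\hbar\U_\hbar\cong\U(\ft)$. It is {\em $\omega$-symmetric} if it is equipped with a $\C[[\hbar]]$-algebra automorphism $\omega$ which lifts $\omega$ and satisfies $\omega^2=1$.
\end{definition}

Outside type $A$ we have $\omega=1$, and every formal deformation is $\omega$-symmetric. Our second main result reads as follows.

\begin{thm}\label{thm:embed}
Let $n\ge3$, and let $\U_\hbar$ be an $\omega$-symmetric formal deformation of $\U(\ft)$. Then there is an injective $\omega$-equivariant homomorphism of $\C[[\hbar]]$-algebras
\[
\iota:\U_\hbar\to\U(\ff)[[\hbar]]
\]
which reduces modulo $\hbar$ to the inclusion $\U(\ft)\subset\U(\ff)$. Any two such homomorphisms are conjugate under $1+\hbar\,\U(\ff)[[\hbar]]$.
\end{thm}
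\begin{proof}
The Hochschild cohomology of $\U(\ft)$ with values in the bimodule $\U(\ff)$ is $H^*(\ft,\U(\ff))$. Suppose that $\iota$ has been constructed modulo $\hbar^m$, where $m\ge1$. Lift it to a $\C[[\hbar]]$-linear map modulo $\hbar^{m+1}$, and make the lift equivariant by averaging. Then
\[
\iota(uv)-\iota(u)\iota(v)=\hbar^m\gamma(\bar u,\bar v),
\]
where the bar denotes reduction modulo $\hbar$ and $\gamma$ is an $\omega$-invariant Hochschild $2$-cocycle. By Proposition \ref{prop:whitehead}, $\gamma$ is the coboundary of an invariant $1$-cochain. Correcting $\iota$ by $\hbar^m$ times this cochain, with the appropriate sign, gives an equivariant homomorphism modulo $\hbar^{m+1}$. In the limit we obtain $\iota$. It is injective because it is injective modulo $\hbar$ and both algebras are topologically free.

If two such homomorphisms agree modulo $\hbar^m$, then their difference in order $m$ is an invariant derivation $\U(\ft)\to\U(\ff)$. By Proposition \ref{prop:whitehead} it is the commutator with an invariant element $y$. After conjugating one of them by $1\pm\hbar^my$, they agree modulo $\hbar^{m+1}$. The product of these conjugating elements converges.
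\end{proof}

In particular, for every $\ff$-module $N$ the algebra $\U_\hbar$ acts on $N[[\hbar]]$ through the undeformed operators of $\ff$. This applies, for example, to the $\ff$-modules obtained from twisted modules for toroidal vertex algebras in \cite{BL}.

Finally, let $\Gamma$ be trivial, so that $\ft$ is the $n$-toroidal Lie algebra of $\g$. Let $l\ge2$ be the rank of $\g$. The elements of $\g\ot\C[t_1^{\pm1}]$ generate an affine subalgebra $\wh\g\subset\ft$, with Cartan matrix $(a_{ij})_{0\le i,j\le l}$ and Chevalley generators $e_i,f_i$. Choose positive integers $d_i$ such that $b_{ij}=d_ia_{ij}$ is symmetric. Put
\[
q=e^\hbar,\qquad [s]_i=\frac{q^{d_is}-q^{-d_is}}{q^{d_i}-q^{-d_i}} .
\]
Let $\U_\hbar(\wh\g)$ be the Drinfeld-Jimbo algebra with generators $E_i,F_i,H_i$, so that $[E_i,F_j]=\delta_{ij}[H_i]_i$.

In type $A_l$ we take for $\omega$ the diagram involution of $\g$. It sends $(e_i,f_i)$ to $(e_{l+1-i},f_{l+1-i})$ for $i\ne0$, and $(e_0,f_0)$ to $\pm(e_0,f_0)$. The same formulas define an involution $\omega$ of $\U_\hbar(\wh\g)$.

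\begin{thm}\label{thm:nogo}
Let $\ft$ be an $n$-toroidal Lie algebra with $n\ge3$ and $\g\ne\mathfrak{sl}_2$, and let $\U_\hbar$ be an $\omega$-symmetric formal deformation of $\U(\ft)$. Then the inclusion $\U(\wh\g)\subset\U(\ft)$ does not lift to an $\omega$-equivariant homomorphism of $\C[[\hbar]]$-algebras $\U_\hbar(\wh\g)\to\U_\hbar$.
\end{thm}
\begin{proof}
Suppose that it does. Since $\fL=\g\ot A$ is an $\ff$-module, Theorem \ref{thm:embed} makes $M=\fL[[\hbar]]$ a $\U_\hbar(\wh\g)$-module. This module deforms the adjoint action and carries a compatible action of $\omega$. We show that there is no such module. The underlying obstruction is the familiar one for extending the adjoint representation to a quantum affine algebra (cf.\ \cite{D,HK}).

There is an isomorphism $\U_\hbar(\mathfrak{sl}_2)\cong\U(\mathfrak{sl}_2)[[\hbar]]$ which fixes $H$ and is the identity modulo $\hbar$ \cite[\S6.4]{CP}. Under each simple $\mathfrak{sl}_2$ in $\wh\g$, the module $\fL$ is a sum of finite-dimensional modules of finitely many isomorphism types. By Whitehead's lemma such a module has only trivial deformations. So the commuting operators $H_i$ are diagonalizable on $M$, with integer eigenvalues. We obtain $M=\bigoplus_\mu M_\mu$, where $\mu$ runs over the weights of $\g$ and $M_\mu$ reduces to $\g_\mu\ot A$.

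Let $\alpha_1,\dots,\alpha_l$ be the simple roots and let $-\alpha_0$ be the highest root. Consider the maps
\[
\Phi_{ij}=E_iF_j:M_{\alpha_j}\to M_{\alpha_i}\qquad(0\le i,j\le l).
\]
Since $M_{2\alpha_i}=0$, we have $\Phi_{ii}=[2]_i$. For $i\ne j$ we have $\Phi_{ij}=F_jE_i$. This is zero if $a_{ij}=0$, because then $M_{\alpha_i+\alpha_j}=0$.

Suppose that $a_{ij}<0$. As $M_{\alpha_j-\alpha_i}=0$, we have $F_iE_i=-[a_{ij}]_i$ on $M_{\alpha_j}$. Similarly $F_jE_j=-[a_{ji}]_j$ on $M_{\alpha_i}$. The map $E_j:M_{\alpha_i}\to M_{\alpha_i+\alpha_j}$ is onto, since it is onto modulo $\hbar$. So $E_jF_j=-[a_{ji}]_j$ on $M_{\alpha_i+\alpha_j}$, and
\begin{equation}\label{eq:edge}
\Phi_{ji}\Phi_{ij}=F_i(E_jF_j)E_i=[a_{ij}]_i\,[a_{ji}]_j .
\end{equation}
The right side is a unit of $\C[[\hbar]]$.

We claim that all the $M_{\alpha_i}$ can be identified with one module in such a way that $\Phi_{ij}=[a_{ij}]_i$ for all $i,j$. Outside type $A$ the affine Dynkin diagram is a tree, and the claim follows from \eqref{eq:edge}. In type $A_l$ the diagram is a cycle, and we must also check that the operator $X=\Phi_{01}\Phi_{12}\cdots\Phi_{l0}$ on $M_{\alpha_0}$ equals $(-1)^{l+1}$. This holds modulo $\hbar$. By \eqref{eq:edge} we have $\omega X\omega^{-1}=X^{-1}$. An involution which is scalar modulo $\hbar$ is scalar. Applying this to $\omega$ on $M_{\alpha_0}$ gives $X^2=1$, and applying it to $X$ proves the claim.

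The composite
\[
\bigoplus_{j=0}^lM_{\alpha_j}\xrightarrow{\ \sum_jF_j\ }M_0\xrightarrow{\ (E_i)_i\ }\bigoplus_{i=0}^lM_{\alpha_i}
\]
is now given by the matrix $([a_{ij}]_i)$. Up to nonzero factors in its rows, this is the matrix $(q^{b_{ij}}-q^{-b_{ij}})$. For $i\ne j$ we have $a_{ij}a_{ji}\le3$, and hence $|b_{ij}|<(b_{ii}+b_{jj})/2$. So in the determinant the product of the diagonal entries is the only term of top degree in $q$. The determinant is therefore nonzero, and $\sum_jF_j$ is injective.

On the other hand, the restriction of $\sum_jF_j$ to $\bigoplus_{j=1}^lM_{\alpha_j}$ is already onto $M_0$, because it is onto modulo $\hbar$. Since $M_{\alpha_0}\ne0$, this is a contradiction.
\end{proof}

\end{document}
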